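\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cl}{\mathrm{cl}}

\title{\bf A Short Proof of the Cyclic Ordering Theorem\\ for Paving Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kajitani, Ueno and Miyano conjectured that the elements of a rank-$r$ matroid can be placed around a circle so that every $r$ consecutive ones form a basis, provided that no subset is denser than the whole ground set. McGuinness proved this for paving matroids. We give a short, self-contained proof of his theorem, by considering a placement with as few dependent intervals as possible.
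\end{abstract}

\section{Introduction}

Let $M$ be a matroid of rank $r$ with $n$ elements. An {\bf arrangement} of $M$ is a placement of its elements in $n$ positions around a circle, one in each position. A {\bf window} is the set of elements in $r$ consecutive positions. Windows are counted by position, so there are $n$ of them. We call $M$ {\bf cyclically orderable} if it has an arrangement in which every window is a basis.

The density of a nonempty set $A\subseteq E(M)$ is $\beta(A)=|A|/r(A)$, read as $\infty$ when $r(A)=0$, and $\gamma(M)$ denotes the largest density of such a set. If all $n$ windows are bases, then each holds at most $r(A)$ elements of $A$, while each element lies in $r$ windows. Hence $r|A|\le n\,r(A)$ for every $A$, and so $\gamma(M)=\beta(E(M))$. Kajitani, Ueno and Miyano \cite{KUM} proposed that density is the only obstruction.

\begin{conjecture}\label{con}
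Every matroid $M$ with $\gamma(M)=\beta(E(M))$ is cyclically orderable.
\end{conjecture}

Van den Heuvel and Thomass\'e \cite{HT} proved the conjecture when $n$ and $r$ are coprime, and Bonin \cite{Bon} proved it for sparse paving matroids. B\'erczi and Schwarcz \cite{BS} settled it for split matroids whose ground set is the disjoint union of two bases, and B\'erczi, J\'anosik and M\'atrav\"olgyi \cite{BJM} extended this to any number of bases. Our subject is the following theorem from \cite{McG}. Recall that $M$ is {\bf paving} if it has no circuit with fewer than $r$ elements.

\begin{theorem}[McGuinness]\label{main}
If $M$ is a paving matroid and $\gamma(M)=\beta(E(M))$, then $M$ is cyclically orderable.
\end{theorem}

The proof in \cite{McG}, which is the only earlier one we know of, deletes a basis and inserts it again as a block. The basis is found with a refinement of Edmonds' partition theorem, the insertion rests on a long classification of the set systems that can obstruct it, and the range $n\le 2r+1$ is handled by appeal to \cite{BS} and \cite{HT}. The proof given here needs none of these ingredients. It uses only the basic properties of closure, and it treats all $n$ and all $r\ge2$ together.

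Our matroid terminology is that of Oxley \cite{Oxl}. We write $A+x$ for $A\cup\{x\}$, $A-x$ for $A\setminus\{x\}$, and $[k]$ for $\{1,\dots,k\}$.

\subsection{Idea behind the proof}

Call an arrangement {\bf optimal} if it has the least possible number of dependent windows. Suppose that a window of an optimal arrangement lies in a hyperplane $H$, ends with $t$, and is followed by an element $s\notin H$. Interchanging $t$ and $s$ repairs this window, so it must spoil the next $r$ positions, which then lie in some hyperplane $K$. The main step is to show that $K=H$. Granting this, the dependent window can be moved all the way around the circle without leaving $H$, and this makes $H$ too dense.

When $r=2$, both $H$ and $K$ are the parallel class of $t$, and there is nothing to show. When $r=3$ and $K\neq H$, the two lines meet only in $t$, and we can lower the number of dependent windows by reordering $t$, $s$ and their two neighbours. The same works in any rank, unless one of these neighbours also lies in $H\cap K$. In that event there is enough freedom to reorder a longer block greedily.

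Two of these ideas have earlier sources. Bonin \cite{Bon} removes a single dependent window in a sparse paving matroid by trying several orders of four consecutive elements, and Case~2 below is an argument of the same kind. Pushing a dependence around the circle, starting from an extremal configuration, is the method of van den Heuvel and Thomass\'e \cite{HT}.

\section{Hyperplanes and blocks}

In this section and the next, $M$ is a paving matroid of rank $r\ge 2$ with $n$ elements. Every set of $r-1$ elements is independent, and so lies in exactly one hyperplane, its closure.

\begin{observation}\label{obs1}
\mbox{}
\begin{itemize}
\item[(i)] Two distinct hyperplanes have at most $r-2$ elements in common.
\item[(ii)] An $r$-set with exactly one element outside some hyperplane is a basis.
\item[(iii)] A spanning $(r+1)$-set has at most one dependent $r$-subset.
\end{itemize}
\end{observation}

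\begin{proof}
Parts (i) and (ii) are immediate. In (iii), two dependent $r$-subsets would both lie in the hyperplane spanned by their intersection, and so would the whole set.
\end{proof}

Next we record which windows change when a short block is reordered.

\begin{observation}\label{obs2}
Let $T$ be the set of elements in $m$ consecutive positions of an arrangement, where $2\le m\le \min\{r,n-r\}+1$. For $i\in[m-1]$, let $L_i$ consist of the $r-i$ elements just before $T$, and let $R_i$ consist of the $r-i$ elements just after $T$. These sets are disjoint from $T$. If $T$ is listed in the order $p_1\cdots p_m$, then the only windows that depend on this order are
\[
W_i=L_i+p_1+\dots+p_i \quad\text{and}\quad W'_i=R_i+p_{m-i+1}+\dots+p_m, \qquad i\in[m-1].
\]
\end{observation}

\begin{proof}
Disjointness holds because $r-1\le n-m$. Neither a window nor its complement fits into the $m-2$ inner positions of $T$. So a window that contains some but not all of $T$ contains exactly one of $p_1$ and $p_m$, and is among those listed.
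\end{proof}

\section{Moving a dependent window}

In the next statement the $x_i$ and $y_i$ are read around the circle, so when $n$ is small an element may carry both names.

\begin{proposition}\label{pro}
Let $H$ be a hyperplane of $M$, and let
\[
\sigma=\ \cdots x_2\,x_1\,t\,s\,y_1\,y_2\cdots
\]
be an optimal arrangement in which $x_{r-1},\dots,x_1,t\in H$ and $s\notin H$. Then $y_1,\dots,y_{r-1}\in H$, and interchanging $t$ and $s$ gives another optimal arrangement.
\end{proposition}

\begin{proof}
Note that $n>r$. Put $X=\{x_1,\dots,x_{r-1}\}$ and $Y=\{y_1,\dots,y_{r-1}\}$. The interchange alters only two windows: the dependent set $X+t$ becomes the basis $X+s$, and $Y+s$ becomes $Y+t$. Since $\sigma$ is optimal, $Y+s$ is a basis, $Y+t$ is dependent, and the new arrangement is optimal. Thus the hyperplane $K=\cl(Y)$ contains $t$ but not $s$. It remains to prove that $K=H$, so suppose that $K\ne H$.

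Read backwards, the new arrangement is
\[
\sigma'=\ \cdots y_2\,y_1\,t\,s\,x_1\,x_2\cdots .
\]
It satisfies the same assumptions as $\sigma$, with the $x_i$ and $y_i$ exchanged and with $H$ and $K$ exchanged. Passing to $\sigma'$ if necessary, we may assume that either $y_1\in H$, or else $y_1\notin H$ and $x_1\notin K$. These will be Cases 1 and 2.

By Observation \ref{obs1}(i) applied to $X+t$, at least two elements of $X$ lie outside $K$. Let $j$ be least with $x_j\notin K$, so that $j\le r-2$. The elements $x_{j-1},\dots,x_1,t,y_1,\dots,y_{r-1}$ all lie in $K$. They are consecutive once $s$ is removed from the circle, and they miss $x_j$, so they are distinct. Counting them together with $s$ and two elements of $X\setminus K$ gives $n\ge r+j+2$. Hence Observation \ref{obs2} applies, with $m=j+3$, to the block
\[
T:\quad u\;x_{j-1}\cdots x_1\;t\;s\;v,\qquad\text{where } u=x_j \text{ and } v=y_1.
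\]
In the notation of that observation,
\[
L_i\subseteq H \ \text{ for } i\ge j+1,\qquad R_i\subseteq K \ \text{ for } i\ge 2 .
\]

After reordering $T$, call a window {\bf safe} if it is a basis or if the window in the same positions of $\sigma$ is dependent. In $\sigma$, the window $W_{j+1}=X+t$ is dependent. So the optimality of $\sigma$ gives the following.

\medskip
\noindent{\bf (A)}\quad{\sl No order of $T$ makes $W_{j+1}$ a basis and leaves all windows safe.}
\medskip

We shall also use the following fact in both cases.

\medskip
\noindent{\bf (B)}\quad{\sl If the last element in an order of $T$ lies in $K$, then $W'_1$ is safe.}
\medskip

Indeed, if $R_1\subseteq K$, then the window $R_1+v$ of $\sigma$ is dependent. Otherwise, as $R_2\subseteq K$, the window $W'_1$ has exactly one element outside $K$ and is a basis.

\bigskip
\noindent{\bf Case 1}: $v\in H$.
\medskip

The set $Z=T-u-s$ consists of $j+1$ elements of $H\cap K$. We shall list $T$ as
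\[
z_1\cdots z_j\;s\;u\;z_{j+1},
\]
for a suitable order $z_1\cdots z_{j+1}$ of $Z$. Whatever this order is, $W_{j+1}$ and $W_{j+2}$ have only $s$ outside $H$, and $W'_2$ has only $u$ outside $K$. So these three windows are bases, and $W'_1$ is safe by {\bf (B)}. For each $i\in[j]$, there remain the window $W_i$ that ends at $z_i$ and the window $W'_{j+3-i}$ that starts just after $z_i$. Both are determined by $z_1,\dots,z_i$. Suppose that $z_1,\dots,z_{i-1}$ have been chosen, and let $Z_i$ be the set of unused elements of $Z$. Then $|Z_i|=j+2-i\ge2$.

{\sl At least two choices of $z_i\in Z_i$ make $W_i$ safe.} Consider the hyperplane $F=\cl(L_i+z_1+\dots+z_{i-1})$. If $F=H$, then $L_i\subseteq H$, so the corresponding window of $\sigma$ lies in $H$ and every choice is safe. If $F\ne H$, then by Observation \ref{obs1}(i), $F$ misses at least two elements of the $r$-subset $L_{j+1}\cup Z$ of $H$. Since $L_{j+1}\subseteq L_i$, these elements belong to $Z_i$, and each of them makes $W_i$ a basis.

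{\sl At most one choice of $z_i\in Z_i$ makes $W'_{j+3-i}$ dependent.} This window is $Q-z_i$, where $Q$ is the $(r+1)$-set $(R_{j+3-i}\cup Z_i)+s+u$. The set $Q-u$ has only $s$ outside $K$, so $Q$ is spanning and Observation \ref{obs1}(iii) applies.

Hence we can choose $z_1,\dots,z_j$ in turn so that all windows are safe, contrary to {\bf (A)}.

\bigskip
\noindent{\bf Case 2}: $v\notin H$ and $x_1\notin K$.
\medskip

Now $j=1$, and $\sigma$ lists $T$ as $utsv$, with $T\cap H=\{u,t\}$ and $T\cap K=\{t,v\}$. The table shows the windows for three other orders.
\[
\begin{array}{c|l|l|l}
 & stuv & uvst & vtsu\\ \hline
W_1 & \underline{L_1+s} & L_1+u & L_1+v\\
W_2 & L_2+s+t & L_2+u+v & L_2+v+t\\
W_3 & L_3+s+t+u & \underline{L_3+u+v+s} & L_3+v+t+s\\ \hline
W'_3 & R_3+t+u+v & R_3+v+s+t & R_3+t+s+u\\
W'_2 & R_2+u+v & R_2+s+t & R_2+s+u\\
W'_1 & R_1+v & R_1+t & R_1+u
\end{array}
\]
Consider the orders $stuv$ and $uvst$. In both, $W'_1$ is safe by {\bf (B)}. The window $L_1+u$ is safe because it is unchanged from $\sigma$. Each of their other windows that is not underlined is a basis by Observation \ref{obs1}(ii), applied with $H$ in the upper half of the table and with $K$ in the lower half. By {\bf (A)}, both underlined sets are therefore dependent.

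It follows that the hyperplane $G=\cl(L_3+v+s)$ contains $u$. Since $s\in G$, we have $G\ne H$, so $G\cap H$ is exactly the $(r-2)$-set $L_3+u$. Thus $G$ contains neither $t$ nor the element of $L_2\setminus L_3$, and so $L_3+v+s+t$ and $L_2+v+s$ are bases. In particular, $L_1+v+s$ is spanning. As $L_1+s$ is dependent, Observation \ref{obs1}(iii) shows that $L_1+v$ is a basis. We have proved that
\[
L_1+v,\qquad L_2+v+s,\qquad L_3+v+s+t
\]
are bases. The arrangement $\sigma'$ also falls under Case 2, with $u$ and $v$ exchanged and with $L_i$ and $R_i$ exchanged. Hence
\[
R_1+u,\qquad R_2+u+s,\qquad R_3+u+s+t
\]
are bases too. Finally, $L_2+v+t$ is a basis, since it has only $v$ outside $H$. So all six windows listed for $vtsu$ are bases, contrary to {\bf (A)}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $M$ be a paving matroid of rank $r$ with $n$ elements, and assume that $\gamma(M)=\beta(E(M))$. The case $r=0$ is trivial. If $r=1$, then the density condition excludes loops, and any arrangement will do. So let $r\ge2$.

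Take an optimal arrangement, and suppose that one of its windows is dependent. This window lies in a hyperplane $H$. Write the arrangement as
\[
P_0\;s_1\;P_1\;s_2\cdots P_{k-1}\;s_k,
\]
where $s_1,\dots,s_k$ are the elements outside $H$, each $P_i$ is a possibly empty string of elements of $H$, and $P_0$ contains the dependent window. Then $|P_0|\ge r$.

If $k\ge2$, apply Proposition \ref{pro} with $s=s_1$. It shows that $|P_1|\ge r-1$, and that moving the last element of $P_0$ past $s_1$ gives another optimal arrangement. In that arrangement the $r$ elements just before $s_2$ lie in $H$, and $P_2,\dots,P_{k-1}$ are untouched. Repeating the step at $s_2,\dots,s_{k-1}$, we find that the original strings satisfy $|P_i|\ge r-1$ for all $i\in[k-1]$. Therefore
\[
|H|\ \ge\ r+(k-1)(r-1)\ >\ k(r-1)\ =\ (n-|H|)(r-1).
\]
This rearranges to $\beta(H)=|H|/(r-1)>n/r=\beta(E(M))$, a contradiction. So every window of an optimal arrangement is a basis, and $M$ is cyclically orderable. \qed

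\end{document}
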